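\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\fg{{\mathfrak g}}
\def\fsl{{\mathfrak {sl}}}
\def\e{\varepsilon}
\def\vt{\vartheta}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Lambert sums, products of binomials and crossings of quantum dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of real solutions of an equation between two products of $m$ binomials $1\pm x^a$ is polynomial in $m$, whatever the exponents, and that it can be of order at least $m\log m$. In particular, two quantum dimensions of a semisimple Lie algebra cross a number of times which is polynomial in the rank, while in $\fsl_n$ there are pairs with at least $cn\log n$ crossings. This answers two questions of Shachar. The upper bound rests on a truncated M\"obius inversion, applied on both sides of the Poisson formula. We end with applications to the real $\tau$-conjecture and to sums of hyperbolic tangents.
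\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to answer two questions of Shachar \cite{sh} on the comparison of quantum dimensions. Let $V_\lambda$ be the irreducible module of highest weight $\lambda$ of a complex semisimple Lie algebra $\fg$. For $q=e^t>1$, Weyl's formula reads
$$\dim_qV_\lambda=\prod_{\alpha>0}\frac{\sinh\big((\lambda+\rho,\alpha)t/2\big)}{\sinh\big((\rho,\alpha)t/2\big)}.$$
How many times can the graphs of two such functions cross? Shachar showed that multiple crossings occur except in types $A_1$, $A_1\times A_1$ and $A_2$. For $\fsl_n$, $n\ge 9$, he constructed pairs with at least $2n-4\sqrt n+1$ crossings. His upper bound, which comes from the Weyl alternant, is factorial in $n$. He asked whether the product structure forces a polynomial bound, and whether the growth can be superlinear. Both answers are positive.

\begin{theo}\label{main}
There are absolute constants $C,c>0$ with the following properties.

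1. Let $\fg$ have rank $r\ge 2$ and let $\beta>0$. If the equation $\dim_qV_\lambda=\beta\dim_qV_{\lambda'}$ is not an identity, it has at most $r^C$ solutions $q>1$.

2. For all large $n$, there are dominant weights $\lambda,\lambda'$ of $\fsl_n$ such that both
$$\dim_qV_\lambda-\dim_qV_{\lambda'}\qquad\text{and}\qquad \frac{\dim_qV_\lambda}{\dim V_\lambda}-\frac{\dim_qV_{\lambda'}}{\dim V_{\lambda'}}$$
change sign at least $cn\log n$ times on $q>1$.
\end{theo}

Taking a logarithmic derivative turns this into a question on sums. Put
$$\phi(u)=\frac1{e^u-1}=\sum_{n\ge1}e^{-nu}.$$
By a {\it Lambert sum of length $m$} we mean a function $c_0+\sum_{i=1}^mc_i\phi(a_it)$, where the $c_i$ are real, possibly zero, and the {\it frequencies} $a_i$ are distinct positive reals.

\begin{theo}\label{lambert}
Let $Z(m)$ be the largest number of zeros in $(0,\infty)$, counted with multiplicity, of a nonzero Lambert sum of length $m\ge2$. Then
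$$c\,m\log m\le Z(m)\le m^C.$$
\end{theo}

To our knowledge, the earlier bounds that are uniform in the frequencies are at least exponential in $m$. This is the case for Khovanskii's theory \cite{kh}, and for the Wronskian method of Koiran, Portier and Tavenas \cite{kpt} applied to two products of binomials. For sums of sigmoids, Lezeau and Lotz \cite{ll} obtain bounds polynomial in $m$ when the frequencies are bounded integer multiples of a common unit.

The difficulty is that the frequencies may occupy many scales. Near a point $t$, the terms with $a_it$ small are close to a rational function, and those with $a_it$ large are close to a short sum of exponentials. Rolle's theorem handles such approximations, provided the two groups of terms do not almost cancel. Since there need be no large gap between the groups, excluding this cancellation is the main point (proposition \ref{sieve}). We use the truncated M\"obius series familiar from zero density estimates for the zeta function \cite[Ch.~IX]{ti}. Its error term is small here because there are only $m$ frequencies.

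The upper bounds are proved in sections 2--4, and the lower bounds, independently, in section 5. The exponent $C$ that we get is very large, and we do not determine the exact order of $Z(m)$.

\section{Lambert sums and their moments}

Adding terms with zero coefficients, we may suppose in sections 2--4 that $m$ exceeds any given absolute constant. The letters $C,c$ and all implied constants are absolute. Put $Q=m^4$. We call a quantity {\it moderate} if its modulus is at most $e^{Cm^3}$, and {\it negligible} if it is at most $e^{-cQ}$. Thus $m^{O(m)}$ is moderate, and a moderate multiple of a negligible quantity is negligible. We write $\vt$ for the Euler operator, $\vt f(a)=af'(a)$.

Fix an even, smooth, nonnegative function of integral one supported in $[-1,1]$. Rescale it to $[-\eta/2Q,\eta/2Q]$, preserving the integral, and let $\psi_\eta$ be the convolution of $2Q$ copies of the result (see \cite[\S1.3--1.4]{ho} for this classical device). Then $\psi_\eta$ is supported in $[-\eta,\eta]$ and
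\begin{equation}\label{bump}
\|\psi_\eta^{(j)}\|_1\le (CQ/\eta)^j\qquad (0\le j\le 2Q).
\end{equation}
The convolution of $\psi_\eta$ with the indicator function of an interval is a cutoff whose derivatives obey the same bounds in the sup norm. We let $\chi$ be the cutoff obtained from $[-\frac34,\frac34]$ and $\eta=\frac14$.

Let $\nu=\sum c_i\delta_{a_i}$ be a measure with at most $m$ atoms, all in $(0,1]$. We put
$$\nu(f)=\sum c_if(a_i),\qquad \nu_j=\sum c_ia_i^j,\qquad \|\nu\|=\max(|\nu_1|,|\nu_3|,\dots,|\nu_{2m-1}|).$$
The $c_i$ can be arbitrarily large compared with $\|\nu\|$. As in Tur\'an's power sum method \cite{tu}, interpolation lets us avoid estimating them.

\begin{lemm}\label{newton}
Let $J\subset(0,1]$ be an interval containing the atoms, let $f$ be smooth on $J$, and put $\tilde f(v)=f(\sqrt v)/\sqrt v$. Then
$$|\nu(f)|\le\|\nu\|\sum_{k<m}\frac{2^k}{k!}\sup_{a\in J}|\tilde f^{(k)}(a^2)|\le 2^m\|\nu\|\max_{l<m}\,\sup_{a\in J}\,a^{-2m}|\vt^lf(a)|.$$
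\end{lemm}

\proof Put $v_i=a_i^2$, so that $\nu(f)=\sum c_ia_i\tilde f(v_i)$, and replace $\tilde f$ by its Newton interpolation polynomial at the $v_i$. The coefficient of $\prod_{l\le k}(v-v_l)$ is a divided difference, of modulus at most $\sup|\tilde f^{(k)}|/k!$. Moreover $|\sum_ic_ia_i\prod_{l\le k}(v_i-v_l)|\le2^k\|\nu\|$. This gives the first inequality. The second follows from
$$\tilde f^{(k)}(a^2)=2^{-k}a^{-2k-1}(\vt-1)(\vt-3)\cdots(\vt-2k+1)f(a),$$
since the moduli of the coefficients of this polynomial in $\vt$ add up to $2^kk!$. \qed

\medskip
Call $\sigma>0$ a {\it cut} if $|\log(a_i/\sigma)|>1/4m$ for every $i$. Each interval $[y,ey]$ contains a cut. A cut splits $\nu$ as $\nu^-+\nu^+$, the parts below and above $\sigma$.

\begin{lemm}\label{cut}
If $\|\nu\|\le1$ and $\sigma\ge m^{-200}$ is a cut, then $\|\nu^-\|$ and $\|\nu^+\|$ are moderate.
\end{lemm}

\proof Let $\chi_+$ be the convolution of $\psi_{1/4m}$ with the indicator function of $[0,\infty)$. Then $\nu^+_j=\nu(f)$ for $f(a)=a^j\chi_+(\log(a/\sigma))$. This function vanishes for $a\le\sigma/2$, so lemma \ref{newton} gives $|\nu_j^+|\le m^{O(m)}$ for $1\le j<2m$. \qed

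\medskip
Now let $I(z)=c_0+\sum c_i\phi(a_iz)$, still with $a_i\le1$. The partial fraction expansion of $\phi$ gives
\begin{equation}\label{partial}
I(z)=\frac{\nu_{-1}}z+\Big(c_0-\frac{\nu_0}2\Big)+\sum_{n\ge1}R_n(z),\qquad R_n(z)=\sum_i\frac{2c_ia_iz}{a_i^2z^2+4\pi^2n^2}.
\end{equation}
We put $\|I\|=\max(|\nu_{-1}|,\,|c_0-\nu_0/2|,\,\|\nu\|)$.

\begin{lemm}\label{growth}
We have $|I(z)|\le3|z|^{4m}\|I\|$ for ${\rm Re}\,z\ge1$, and $|R_n(z)|\le|z|n^{-2}\|I\|$ for $|z|\le n$.
\end{lemm}

\proof Let $\Delta=\inf_{0<a\le1}|a^2z^2+4\pi^2n^2|$. The first inequality of lemma \ref{newton} gives
$$|R_n(z)|\le\|\nu\|\sum_{k<m}2^{k+1}|z|^{2k+1}\Delta^{-k-1}.$$
If ${\rm Re}\,z\ge1$, the points $\pm2\pi in$ are at distance at least $2\pi n/|z|$ from the line $\RR z$. Hence $\Delta\ge4\pi^2n^2/|z|^2$ and $|R_n(z)|\le|z|^{4m}\|\nu\|/(18n^2)$, which proves the first claim. If $|z|\le n$, then $\Delta\ge38n^2$, which proves the second. \qed

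\medskip
Finally, let $g$ be smooth on $[0,\infty)$, rapidly decreasing with all its derivatives, and equal to a monomial $\alpha\xi^j$ near $\xi=0$. When $\alpha=0$ we take $j=0$. Put
$$Sg(a)=\sum_{n\ge1}g(na)-\frac1a\int_0^\infty g-\alpha\zeta(-j)a^j.$$
Then $\vt Sg=S\vt g$, and the Euler--Maclaurin formula with remainder gives
\begin{equation}\label{EM}
|\vt^lSg(a)|\le a^{p-1}\|(\vt^lg)^{(p)}\|_1\qquad(l\ge 0,\ p\ge j+2).
\end{equation}

\section{M\"obius inversion and the low frequencies}

We keep the same notation. Expanded in exponentials, $I$ is the Laplace transform of the measure
$$\ell(h)=c_0h(0)+\sum_ic_i\sum_{n\ge1}h(na_i).$$
We show that the part of this measure below $1+1/2m$ suffices to detect $I$. Call a smooth function $h$ on $\RR$ a {\it test function} if it is supported in $[-1,1+1/2m]$ and $|h^{(j)}|\le m^{1000(j+1)}$ for $0\le j\le Q$.

\begin{prop}\label{sieve}
If $\|I\|=1$, there is a test function $h$ with $|\ell(h)|>e^{-Q}$.
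\end{prop}

\proof Suppose there is none. Put
$$K=m^5,\qquad\delta=m^{-80},\qquad X=m^{100},\qquad\text{so that}\qquad \frac{KQ}{\delta X}=m^{-11}.$$
For $y>0$ let $g(y)=(\psi_\delta''+\psi_\delta')(\log y)$ and $g^*(y)=y^{-1}g(1/y)$. Both functions are supported in $[e^{-\delta},e^\delta]$ and have integral zero, and we extend them by zero. By \eqref{bump},
\begin{equation}\label{der}
\|f^{(j)}\|_\infty\le(CQ/\delta)^{j+l+3}\quad\text{for } f=\vt^lg,\ \vt^lg^*,\ y^lg^*,\quad j\le Q,\ l\le4m.
\end{equation}

Let $\mu$ be the M\"obius function and $\gamma_n=\sum_{k|n,\,k\le K}\mu(k)$. Then $\gamma_1=1$, $\gamma_n=0$ for $1<n\le K$, and $|\gamma_n|\le Cn^{1/4}$ by the divisor bound. Suppose a set $\mathcal N$ of integers in $(K,eX]$ is covered by $m$ intervals of the form $[y,e^{2\delta}y]$. If $n$ is the least element of $\mathcal N$ in one of them, that interval contains at most $1+3\delta n$ elements of $\mathcal N$. Therefore
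\begin{equation}\label{sparse}
\sum_{n\in\mathcal N}|\gamma_n|n^{-1/2}\le Cm\,(K^{-1/4}+\delta X^{3/4})\le\tfrac12.
\end{equation}

We measure the size of $\nu$ near $b>0$ by
$$A(b)=\sum_ic_i\,g(a_i/b).$$
This vanishes unless $|\log(b/a_i)|\le\delta$ for some $i$. As $\delta<1/4m$, replacing $\nu$ by its part above (resp.\ below) a cut $\sigma$ multiplies $A$ by the indicator function of $b>\sigma$ (resp.\ $b<\sigma$). Let
$$M=\max_{b\ge X^{-2}}b^{-1/2}|A(b)|.$$
We claim that $M$ is negligible. We may suppose $M>0$. Let $b\le e^\delta$ be a point where the maximum is attained. There are two cases.

\smallskip
{\it First case: $b\ge X^{-1}$.} By \eqref{der}, $h(\xi)=\sum_{k\le K}\mu(k)g(k\xi/b)$ is a test function. We have $\ell(h)=\nu(f)$, where
$$f(a)=\sum_{n\ge1}\gamma_n\,g(na/b)=\sum_{k\le K}\mu(k)\,Sg(ka/b).$$
Choose a cut $\sigma\in[b/X,eb/X]$. For $a\le\sigma$ and $l<m$, \eqref{EM} with $p=Q$ and \eqref{der} give
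$$a^{-2m}|\vt^lf(a)|\le K\sigma^{-2m}\Big(\frac{K\sigma}b\Big)^{Q-1}\Big(\frac{CQ}\delta\Big)^{Q+m+3}\le m^{O(m)}m^{-10Q}.$$
So $\nu^-(f)$ is negligible by lemmas \ref{newton} and \ref{cut}. Hence so is
$$\nu^+(f)=A(b)+\sum_{K<n<b/\sigma}\gamma_nA(b/n).$$
In this sum $b/n\ge X^{-2}$, so $|A(b/n)|\le n^{-1/2}|A(b)|$ by the choice of $b$. The indices of the nonzero terms form a set to which \eqref{sparse} applies. Thus $|A(b)|\le2|\nu^+(f)|$, and $M$ is negligible.

\smallskip
{\it Second case: $X^{-2}\le b<X^{-1}$.} Here we invert on the other side of the Poisson formula. Put
$$H(y)=b\sum_{k\le K}\mu(k)g^*(kb|y|),\qquad h(\xi)=\int_\RR H(y)e^{2\pi i\xi y}dy.$$
These are even Schwartz functions, and $H(0)=h(0)=0$.

We first check that $\ell(h)$ is negligible. The function $H$ is supported in $|y|\le2X^2$ and $\|H\|_1\le m^{300}$, so $\chi h$ is a test function. Integrating by parts $Q$ times and using \eqref{der}, we get for $l\le4m$
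$$|h^{(l)}(\xi)|\le m^{O(m)}\Big(\frac{CKbQ}{\delta|\xi|}\Big)^Q\le m^{O(m)}(m^{10}|\xi|)^{-Q}.$$
The function $\bar h=(1-\chi)h$ vanishes on $[-\frac12,\frac12]$. Hence $\|\bar h\|_1$ and the norms $\|(\vt^l\bar h)^{(2m+1)}\|_1$, $l<m$, are negligible. By lemma \ref{newton} and \eqref{EM} with $p=2m+1$, so is $\ell(\bar h)=\nu_{-1}\int_0^\infty\bar h+\nu(S\bar h)$. Thus $\ell(h)$ is negligible.

Poisson summation now gives $\ell(h)=\nu(f)$, where
$$f(a)=\frac1a\sum_{n\ge1}H\Big(\frac na\Big)=\sum_{n\ge1}\frac{\gamma_n}n\,g\Big(\frac a{nb}\Big)=\frac ba\sum_{k\le K}\mu(k)\,Sg^*\Big(\frac{kb}a\Big).$$
Choose a cut $\sigma\in[bX,ebX]$. For $\sigma\le a\le1$ we have $kb/a\le K/X$, and \eqref{EM} with $p=Q$ again gives $a^{-2m}|\vt^lf(a)|\le m^{O(m)}m^{-10Q}$ for $l<m$. So $\nu^+(f)$ is negligible by lemmas \ref{newton} and \ref{cut}, and hence so is
$$\nu^-(f)=A(b)+\sum_{K<n<\sigma/b}\frac{\gamma_n}nA(nb).$$
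The choice of $b$ gives $|A(nb)|/n\le n^{-1/2}|A(b)|$, and we conclude by \eqref{sparse} as before. The claim is proved.

\smallskip
It remains to contradict $\|I\|=1$. Take a new cut $\sigma\in[X^{-2},eX^{-2}]$. For $1\le j<2m$,
$$\int_\sigma^{e^\delta}A(b)b^{j-1}db=\nu_j^+\cdot j(j+1)\int_\RR\psi_\delta(u)e^{-ju}du.$$
The last integral is at least $1$ because $\psi_\delta$ is even, and the left hand side has modulus at most $2M$. So $\|\nu^+\|$ is negligible.

For $0\le j<2m$, the function $h_j(\xi)=\xi^j\chi(\xi)$ is a test function, and
$$\ell(h_j)=c_0h_j(0)+\nu_{-1}\int_0^\infty h_j+\zeta(-j)\nu_j+\nu^+(Sh_j)+\nu^-(Sh_j).$$
We have $\|(\vt^lh_j)^{(p)}\|_1\le(CQ)^{p+l}$ for $l<m$ and $1\le p\le Q$. By lemma \ref{newton} and \eqref{EM} with $p=2m+1$, the term $\nu^+(Sh_j)$ is at most a moderate multiple of $\|\nu^+\|$, so it is negligible. The term $\nu^-(Sh_j)$ is negligible as well: take $p=Q$ and use lemma \ref{cut} and $\sigma\le eX^{-2}$.

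Since $\zeta(-2)=0$, the case $j=2$ shows that $\nu_{-1}$ is negligible. The case $j=0$ then shows the same for $c_0-\nu_0/2$. For odd $j$ we have $|\zeta(-j)|\ge1/252$, so $\nu_j$ is negligible too. Hence $\|I\|<1$, a contradiction. \qed

\section{The upper bound}

Put $U=m^3$, $Y=m^{1001}$, $N=Y^3$ and $P=4N$. Let $D$ denote differentiation. We shall use the operators
$$\omega_l(D)=\prod_{j\le l}\Big(1+\frac D{\kappa_j}\Big)\quad(0\le l\le d),\qquad\omega=\omega_d,$$
at a real point $x$, under the assumptions
\begin{equation}\label{hyp}
\kappa_j\ge1+\frac1m,\qquad\sum_{j=1}^d\frac1{\kappa_j}\le m^2,\qquad\frac U2\le x\le3U.
\end{equation}
The coefficient of $D^k$ in $\omega_l(D)$ is at most $m^{2k}/k!$. Cauchy's inequalities, first with radius $2m^2$ and then with radius $1$, give for holomorphic $f$ and all $r\ge0$
\begin{equation}\label{cauchy}
\frac1{r!}|D^r\omega_l(D)f(z)|\le2\sup_{|z'-z|\le3m^2}|f(z')|.
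\end{equation}
It matters that neither this estimate nor the next one depends on $d$.

\begin{prop}\label{jet}
Assume \eqref{hyp}, and let $I$ be a Lambert sum of length at most $m$ with frequencies in $(0,1]$. Then
$$\max_{0\le r\le N}\frac1{r!}|D^r\omega(D)I(x)|\ge e^{-N}\|I\|.$$
\end{prop}

\proof Suppose that $\|I\|=1$ and that the inequality fails. Put $W=\omega(D)I$. By lemma \ref{growth} and \eqref{cauchy}, $|W(z)|\le|z|^{5m}$ for ${\rm Re}\,z\ge x/2$. So the $r$-th Taylor coefficient of $W$ at $x$ is at most $(2x)^{5m}(2/x)^r$, and for $r\le N$ it is at most $e^{-N}$. It follows that $|W(z)|\le3e^{-N}$ for $|z-x|\le\frac12$.

The map $z\mapsto w=1-x/z$ sends the half-plane ${\rm Re}\,z>x/2$ onto the unit disc. There $z^{-5m}W(z)$ is bounded by $1$, and for $|w|\le1/4x$ it is bounded by $e^{-N}$. If $z=x+iy$ with $|y|\le Y$, then $\log(1/|w|)\ge x^2/4Y^2\ge Y^{-2}\log(4x)$. The three circles theorem gives
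\begin{equation}\label{small}
|W(x+iy)|\le(2Y)^{5m}e^{-Y}\qquad(|y|\le Y).
\end{equation}

Let $h$ be a test function and write
$$h(\xi)\frac{e^{\xi x}}{\omega(-\xi)}=\int_\RR k(y)e^{-i\xi y}dy.$$
Within distance $1/4m$ of the support of $h$ in the complex plane, we have $|\xi|/\kappa_j\le1-1/8m$. There $|1/\omega(-\xi)|\le\exp(8m\sum_j|\xi|/\kappa_j)$ and $e^{\xi x}$ are moderate. By Cauchy's inequalities and the Leibniz rule, $|k(y)|$ is at most a moderate multiple of $\min\big(1,(2m^{1000}/|y|)^Q\big)$.

The series $W(z)=c_0+\sum_ic_i\sum_n\omega(-na_i)e^{-na_iz}$ converges absolutely, so
$$\ell(h)=\int_\RR k(y)W(x+iy)\,dy.$$
We use \eqref{small} for $|y|\le Y$ and the bound $|z|^{5m}$ elsewhere. We find that $|\ell(h)|$ is at most a moderate multiple of $e^{-Y}+(2/m)^Q$, hence at most $e^{-Q}$. This contradicts proposition \ref{sieve}. \qed

\medskip
We turn to the large frequencies. Let $E(z)=\sum c_ie^{-a_iz}$ have at most $m$ terms, with $a_i\ge1$. Then
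\begin{equation}\label{GT}
\sum c_i\phi(a_iz)=G(z)+T(z),\qquad G(z)=\sum_{n\le P}E(nz),\quad T(z)=\sum_{n>P}E(nz).
\end{equation}
Let $\kappa_1,\dots,\kappa_d$ be the numbers $na_i$ with $n\le P$, in any order. Thus $d\le mP$ and $\omega(D)G=0$. Put $\Gamma=\max_{l<d}|\omega_l(D)G(x)|$, with $\Gamma=0$ if $d=0$.

\begin{lemm}\label{tail}
If $x\ge U/2$, then $|T(z)|\le e^{-P}\Gamma$ for $|z-x|\le x/4$. If $\Gamma=0$, then $G=T=0$.
\end{lemm}

\proof Newton interpolation of $\xi\mapsto e^{w\xi}$ at the nodes $-\kappa_j$, with the integral formula for divided differences, gives
$$G(x+w)=\sum_{l<d}b_l(w)\,\omega_l(D)G(x),\qquad b_l(w)=\kappa_1\cdots\kappa_l\,w^l\int e^{-w\sum_js_j\kappa_j}\,ds_1\cdots ds_l.$$
The integral is over the simplex $s_j\ge0$, $s_1+\dots+s_{l+1}=1$. On it, $\sum_js_j\kappa_j\ge\frac12+\frac12\sum_{j\le l}s_j\kappa_j$. Extending the integral to the whole orthant, we get $|b_l(w)|\le(2|w|/u)^le^{-u/2}$ for $u={\rm Re}\,w>0$. For $w=nz-x$ with $n>P$, we have $u\ge nx/2$ and $|w|\le5nx/4$. Hence $|G(nz)|\le5^{mP}e^{-nx/4}\Gamma$.

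Next, $T(z)=\sum_{n>P}\beta_nG(nz)$, where $\sum\beta_nn^{-s}$ is the quotient of $\sum_{n>P}n^{-s}$ by $\sum_{n\le P}n^{-s}$. Expanding this quotient as a geometric series gives $\sum|\beta_n|n^{-2}\le P^{-1}/(2-\zeta(2))\le1$, so $|\beta_n|\le n^2$. Therefore
$$|T(z)|\le5^{mP}\Gamma\sum_{n>P}n^2e^{-nm^3/8}\le e^{-P}\Gamma.$$
The last assertion follows from the two expansions. \qed

\medskip\noindent{\it Proof of the upper bound in theorem \ref{lambert}.}
Let $F\ne0$ be a Lambert sum with frequencies $a_1<\dots<a_m$. Group them into blocks, starting a new block whenever $a_{i+1}\ge(1+1/m)a_i$. Two frequencies of one block have ratio less than $e$. The points $U/a$, where $a$ is the first frequency of a block, divide $(0,\infty)$ into at most $m+1$ intervals. It suffices to treat one of them, $J$, including its finite positive endpoints.

Call a block {\it fast} if its first frequency satisfies $at\ge U$ throughout $J$, and {\it slow} otherwise. Let $I$ be the sum of $c_0$ and the slow terms, and decompose the sum of the fast terms as in \eqref{GT}. Then $F=I+G+T$.

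Let $\tilde I$ be the rational function obtained from \eqref{partial} by replacing $\sum_{n>12U}R_n$ with its Taylor polynomial of degree $P$ at the origin, and put $\tilde F=\tilde I+G$. With the $\kappa_j$ attached to $G$ as above, define operators in the variable $t$ by
$$L_l=\omega_l(D)\quad(0\le l<d),\qquad L_{d+r}=\frac{(t/U)^r}{r!}D^r\omega(D)\quad(0\le r\le N).$$
We claim that {\it if $t\in J$ and the index $l$ maximizes $|L_l\tilde F(t)|$, then $L_lF(t)\ne0$.}

All these constructions commute with rescaling the variable. Fix $t\in J$, and let $s$ be the largest among $U/2t$ and the slow frequencies. Multiply the variable by $s$, so that the frequencies are divided by $s$ and $t$ becomes $x=st\in[U/2,3U]$. The slow frequencies are now at most $1$ and the fast ones are at least $1+1/m$. Also $\sum1/\kappa_j\le m(1+\log P)\le m^2$, so \eqref{hyp} holds. In this variable put $\mathcal M=\|I\|+\Gamma$. It is positive by lemmas \ref{growth} and \ref{tail}, since $F\ne0$.

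Let $\Lambda=\max_l|L_l(I+G)(x)|$. For $l\ge d$ we have $L_lG=0$, so proposition \ref{jet} gives $\|I\|\le(2e)^N\Lambda$. Using the indices $l<d$, with lemma \ref{growth} and \eqref{cauchy}, we get $\Gamma\le\Lambda+6(4U)^{4m}\|I\|$. Together these give
$$\Lambda\ge e^{-2N}\mathcal M.$$

On the other hand, lemma \ref{growth} bounds $\sum_{n>12U}R_n$ by $\|I\|$ on $|z|\le12U$. Hence $|I-\tilde I|\le3^{-P}\|I\|$ on $|z|\le4U$. With lemma \ref{tail}, this shows that $I-\tilde I$ and $F-\tilde F$ are bounded by $e^{-P}\mathcal M$ on $|z-x|\le x/4$. By \eqref{cauchy}, their images under any $L_l$ are bounded at $x$ by
$$2\cdot3^Ne^{-4N}\mathcal M\le\Lambda/3.$$
So the maximizing index satisfies $|L_l\tilde F(x)|\ge2\Lambda/3$ and $|L_lF(x)|\ge\Lambda/3>0$. This proves the claim.

After clearing denominators, each function $L_l\tilde F\pm L_{l'}\tilde F$ takes the form $p_0(t)+\sum_{j\le d}p_j(t)e^{-\kappa_jt}$, with real polynomials $p_j$ of degree $m^{O(1)}$. If it is not identically zero, it has fewer than $\sum_j(1+\deg p_j)$ real zeros, by Rolle's theorem \cite[Part V]{ps}. All these zeros divide $J$ into $m^{O(1)}$ intervals. On each of them, endpoints included, a single index $l$ maximizes $|L_l\tilde F|$, so $L_lF$ does not vanish there. Since $1+D/\kappa=\kappa^{-1}e^{-\kappa t}De^{\kappa t}$, Rolle's theorem shows that $F$ has at most $l\le d+N$ zeros on that interval, counted with multiplicity. \qed

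\begin{coro}\label{products}
Let $m\ge2$, let $a_i,\beta>0$, and let $e_i,b$ be real. If the equation $\prod_{i=1}^m(1-x^{a_i})^{e_i}=\beta x^b$ is not an identity, it has at most $m^C$ solutions in $(0,1)$.
\end{coro}

\proof Put $x=e^{-t}$. The logarithm of the quotient of the two sides has derivative $b+\sum e_ia_i\phi(a_it)$. If this vanishes identically, there is no solution. Otherwise there are at most $Z(m)+1$. \qed

\medskip
Part 1 of theorem \ref{main} follows. Indeed, with $x=q^{-1}$, Weyl's formula puts the equation in this form, with at most $\dim\fg\le4r^2$ factors. The same argument applies to principal specializations, where the roots are replaced by the coroots.

\section{Many crossings in $\fsl_n$}

A function $B(u)$ equal to $e^{-u}$ times a polynomial of degree $O(k)$ can oscillate on the order of $k$ times in $[k,2k]$. We show that the sum $\sum_nB(nt)$ can repeat these oscillations on about $\log k$ scales of $t$. Sign changes are counted with a random hyperplane, as in \cite{ek}.

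\begin{prop}\label{osc}
For large $k$, there is an even polynomial $p$ of degree less than $12k$, with $p(0)=0$, such that $B(u)=p(u)e^{-u}$ satisfies $\int_0^\infty B=0$ and
$$\Psi(t)=t\sum_{n\ge1}B(nt)$$
changes sign at least $ck\log k$ times on $(0,\infty)$.
\end{prop}

\proof For $0\le u\le100k$ put $\theta(u)=\arcsin(u/100k)$. Let $\mathcal F(y)=\big(\frac{\sin ky}{k\sin y}\big)^2$ be the Fej\'er kernel. For $0\le s\le2k$, the function
$$K_s(u)=\mathcal F(\theta(u)-\theta(s))+\mathcal F(\theta(u)+\theta(s))$$
is a combination of the $\cos2j\theta(u)$ with $j<k$. So it is an even polynomial in $u$ of degree less than $2k$. On $[0,100k]$ we have $0\le K_s(u)\le\min\big(2,C(1+|u-s|)^{-2}\big)$, and $K_s(u)\ge\frac12$ when $|u-s|\le1$. For $u\ge100k$, Chebyshev's growth bound for polynomials gives $|K_s(u)|\le2(u/50k)^{2k}\le2e^{u/25}$.

Let $V(u)=e^{-u}\sum u^l/l!$, the sum being over odd $l<8k$. Then $0\le V\le\frac12$ for $u\ge0$. For $u\le3k$ the omitted odd terms add up to at most the last term kept, so $V(u)\ge\frac14(1-e^{-2u})$. For $u\ge100k$ we have $V(u)\le2^{8k}e^{-u/2}\le e^{-2u/5}$.

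For $s\in[k,2k]$ put
$$B_s(u)=\frac uk\,V(u)K_s(u)-\eta_s\,uV(u)K_0(u)^2,$$
with $\eta_s$ chosen so that $\int_0^\infty B_s=0$. The first term is $O((1+|u-s|)^{-2})$ on $[0,\infty)$, and it is at least $c$ when $|u-s|\le1$. The function $uVK_0^2$ is $O((1+u)^{-3})$ and has integral at least $c$, so $\eta_s=O(1)$. Moreover $e^uB_s(u)$ is an even polynomial of degree less than $12k$ which vanishes at $0$.

Define $w_t\in L^2([k,2k])$ by $w_t(s)=\sum_{n\ge1}B_s(nt)$, and let $\Delta_t(s)$ be the distance from $s$ to $t\ZZ$. Let $L$ be a large absolute constant and suppose $4L\le t\le k/2$. The estimates above give
$$|w_t(s)|\le C(1+\Delta_t(s))^{-2},\qquad w_t(s)\ge c\ \text{ if }\Delta_t(s)\le1,$$
with constants independent of $L$. Hence $\|w_t\|_1\le Ck/t$ and $\|w_t\|_2^2\ge ck/t$.

Suppose that $t'=(1+L/k)t$ is also at most $k/2$. If $nt'$ is the multiple of $t'$ nearest to $s$, then $nt\in[k/2,3k]$, so $nt'-nt\in[L/2,3L]$. As $t\ge4L$, the point $nt'$ is at distance at least $L/2$ from $t\ZZ$. Thus $\Delta_t(s)+\Delta_{t'}(s)\ge L/2$, and
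$$|w_tw_{t'}|\le CL^{-2}(|w_t|+|w_{t'}|).$$
So the cosine of the angle between $w_t$ and $w_{t'}$ is $O(L^{-2})$. We fix $L$ so that this angle is at least $\pi/3$.

There are at least $ck\log k$ points $t_j=4L(1+L/k)^j$ in $[4L,k/2]$. Let $\Xi$ be a standard Gaussian vector in the span of the $w_{t_j}$. The numbers $\langle\Xi,w_{t_j}\rangle$ are almost surely nonzero. Two consecutive ones have opposite signs with probability equal to the angle divided by $\pi$, which is at least $\frac13$. So for some $\Xi$, at least a third of the consecutive pairs have opposite signs. We take $B=\int_k^{2k}\Xi(s)B_s\,ds$, for which $\Psi(t)=t\langle\Xi,w_t\rangle$. \qed

\medskip\noindent{\it Proof of part 2 of theorem \ref{main}.}
Apply the proposition with $k=\lfloor(n-1)/12\rfloor$ and put $d=12k-1$. Write $up(u)=\sum\beta_ju^j$, the sum being over odd $j\le d$. Note that $\beta_1=0$. The function
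$$f(a,t)=\log\frac{\sinh(at/2)}{t/2}$$
is real analytic for $a>0$ and $t\in\RR$. For $t>0$ it equals $at/2-\log t-\sum_{l\ge1}e^{-lat}/l$. For odd $j\ge3$ we thus have $\partial_a^jf(1,t)=\sum_l(lt)^je^{-lt}/l$, whence
$$\Psi(t)=\sum_j\beta_j\,\partial_a^jf(1,t).$$
In particular $\Psi$ extends analytically to $t=0$. As a limit of Riemann sums, $\Psi(0)=\int_0^\infty B=0$.

Choose $n-1$ distinct real numbers forming a set symmetric about $0$. Their odd power sums vanish, and at least $6k$ of them are positive. The Jacobian of the power sums of degrees $1,3,\dots,d$ with respect to $6k$ of these positive numbers is a nonzero multiple of a Vandermonde determinant. By the inverse function theorem, for small $\e>0$ there are distinct numbers $x_1,\dots,x_{n-1}$, close to the initial ones, such that
$$\sum_ix_i^j=\tfrac12\,j!\,\beta_j\,\e^{d+1-j}\qquad(j=1,3,\dots,d).$$
Taylor's formula gives, uniformly on compact sets of $t$,
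$$\Phi(t):=\sum_i\big(f(1+\e x_i,t)-f(1-\e x_i,t)\big)=\e^{d+1}\Psi(t)+O(\e^{d+2}).$$
For small $\e$, both $\Phi(t)$ and $\Phi(t)-\Phi(0)$ therefore change sign at least $ck\log k$ times on $(0,\infty)$. This amounts to finitely many strict inequalities, so it persists when we perturb the numbers $\e x_i$ slightly to make them rational.

Let $R$ be a common denominator. The two sets
$$\{0\}\cup\{R(1+\e x_i)\}_i,\qquad\{0\}\cup\{R(1-\e x_i)\}_i$$
consist of $n$ distinct integers. In decreasing order, they are the coordinates of $\lambda+\rho$ and $\lambda'+\rho$ for two dominant weights of $\fsl_n$. The positive differences between nonzero elements are the same in both sets, so the corresponding factors of Weyl's formula cancel. For $q=e^{t/R}$ we are left with
$$\log\frac{\dim_qV_\lambda}{\dim_qV_{\lambda'}}=\Phi(t),\qquad\log\frac{\dim V_\lambda}{\dim V_{\lambda'}}=\Phi(0),$$
which proves the assertion. \qed

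\medskip
The derivative $\Phi'$ is a nonzero Lambert sum of length at most $2n-2$. Rolle's theorem now gives the lower bound in theorem \ref{lambert} for large $m$. Since $Z(m)\ge1$, it holds for all $m\ge2$ after decreasing $c$.

\section{Other applications}

Koiran's real $\tau$-conjecture \cite{ko} predicted that a nonzero sum of $k$ products of $m$ polynomials, each with at most $t$ monomials, has at most $(kmt)^{O(1)}$ real roots. A disproof of the general statement is given in \cite{tau}. For two products of binomials, the bound of \cite{kpt} is exponential in $m$. The predicted bound does hold in this case when the binomials have coefficients $\pm1$.

\begin{coro}
Let $f_1,\dots,f_m$, $m\ge2$, be nonzero binomials of the form $x^a\pm x^b$. Let $\alpha,\beta\in\RR$, and let $e_i,e_i'$ be nonnegative integers. If the polynomial $\alpha\prod f_i^{e_i}+\beta\prod f_i^{e_i'}$ is nonzero, it has at most $m^C$ distinct real roots.
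\end{coro}

\proof Since $1+x^a=(1-x^{2a})/(1-x^a)$, corollary \ref{products} bounds the number of roots in $(0,1)$. The substitutions $x\mapsto\pm x^{\pm1}$ account for all other roots except $0$ and $\pm1$. \qed

\medskip
Bianchini and Scarselli \cite{bs} bounded the topological complexity of networks with one hidden layer polynomially in the width for the arctangent activation, while their bounds for the hyperbolic tangent are exponential. For one input and no biases we obtain a polynomial bound, with no restriction on the weights.

\begin{coro}
A nonzero function $c_0+\sum_{i=1}^mc_i\tanh(a_it)$, with $m\ge2$ and $a_i,c_i$ real, has at most $m^C$ distinct real zeros.
\end{coro}

\proof We may suppose $a_i>0$, and by symmetry we need only consider $t>0$. The identity $\tanh u=1-2\phi(2u)+4\phi(4u)$ gives a Lambert sum of length at most $2m$. \qed

\medskip
Our proof does not cover binomials with arbitrary real coefficients, or terms $\tanh(a_it+b_i)$ with arbitrary biases. The inversion in section 3 requires all the terms to be dilates of a single function.

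\begin{thebibliography}{99}

\bibitem{bs} M. Bianchini, F. Scarselli, {\it On the complexity of neural network classifiers: a comparison between shallow and deep architectures}, IEEE Trans. Neural Netw. Learn. Syst. {\bf 25} (2014), 1553--1565.

\bibitem{ek} A. Edelman, E. Kostlan, {\it How many zeros of a random polynomial are real?}, Bull. Amer. Math. Soc. {\bf 32} (1995), 1--37.

\bibitem{ho} L. H\"ormander, {\it The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{kh} A.G. Khovanskii, {\it Fewnomials}, Transl. Math. Monographs {\bf 88}, Amer. Math. Soc., 1991.

\bibitem{ko} P. Koiran, {\it Shallow circuits with high-powered inputs}, Innovations in Computer Science, 2011.

\bibitem{kpt} P. Koiran, N. Portier, S. Tavenas, {\it A Wronskian approach to the real $\tau$-conjecture}, J. Symbolic Comput. {\bf 68} (2015), 195--214.

\bibitem{ll} P. Lezeau, M. Lotz, {\it Tubular neighbourhoods of Pfaffian sets and applications to neural networks}, arXiv:2607.08370.

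\bibitem{ps} G. P\'olya, G. Szeg\H o, {\it Problems and theorems in analysis II}, Springer, 1976.

\bibitem{sh} A. Shachar, {\it Crossing laws for principal Schur specializations and quantum dimensions}, arXiv:2612.49719.

\bibitem{ti} E.C. Titchmarsh, {\it The theory of the Riemann zeta-function}, second edition, Oxford, 1986.

\bibitem{tu} P. Tur\'an, {\it On a new method of analysis and its applications}, Wiley, 1984.

\bibitem{tau} {\it A disproof of the $\tau$-conjecture for Newton polygons}, preprint, arXiv:2612.49731.

\end{thebibliography}

\end{document}
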